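\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On a critical nonlinearity of Trudinger--Moser type invariant under both M\"obius shifts and dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adimurthi and Tintarev asked for a sharp critical nonlinearity on $H_0^1$ of the unit disk that is invariant under both M\"obius shifts and nonlinear dilations. Tintarev ruled out integral functionals and conjectured that a convex functional exists. We construct one. It dominates the Trudinger--Moser functional, has the same supremum on the unit ball, and is invariant under all proper holomorphic self-maps of the disk. It tends to zero on a bounded sequence exactly when the sequence is weakly null modulo these symmetries. The construction rests on a new symmetrization which is subadditive, intertwines the symmetries with dilations, and does not increase the Dirichlet integral. We prove that this symmetrization is unique, and we identify the weakest and the strongest invariant lattice norms.
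\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.} Primary 46E35; Secondary 26D10, 30J10, 31A15, 35B33.
\end{abstract}

\section{Introduction}

This paper concerns the invariant form of the Trudinger--Moser inequality on the unit disk $B\subset\R^2=\mathbb C$. Let $H$ be the real space $H_0^1(B)$ with the norm $\|u\|=\|\nabla u\|_2$, let $H_r$ be its radial subspace, and let $d\mu=(1-|x|^2)^{-2}dx$. If $I$ is any of the functionals
\begin{equation}\label{I}
\begin{gathered}
I_1(u)=\int_B(e^{4\pi u^2}-1)\,dx,\qquad
I_2(u)=\int_B(e^{4\pi u^2}-1-4\pi u^2)\,d\mu,\\
I_3(u)=\int_B(e^{4\pi u^2}-1)\,d\mu,
\end{gathered}
\end{equation}
then
\begin{equation}\label{TM}
C_I=\sup_{\|u\|\le1}I(u)<\infty .
\end{equation}
For $I_1$ this is the inequality of Trudinger and Moser \cite{Tr,Mo}. For $I_2$ and $I_3$ it is due to Mancini and Sandeep \cite{MS}, with a second proof by Adimurthi and Tintarev \cite{AT}.

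The norm is preserved by two families of operators, the M\"obius shifts and the dilations:
\[
u\mapsto u\circ\eta_\zeta,\quad \eta_\zeta(z)=\frac{z-\zeta}{1-\bar\zeta z}\quad(\zeta\in B),
\qquad h_su(r)=s^{-1/2}u(r^s)\quad(u\in H_r,\ s>0).
\]
More generally, let $b=e^{i\gamma}\eta_{\zeta_1}\cdots\eta_{\zeta_d}$ be a Blaschke product of degree $d\ge1$, that is, a proper holomorphic self-map of $B$. All Blaschke products below are finite and nonconstant. Then
\begin{equation}\label{Tb}
T_bu=d^{-1/2}\,u\circ b
\end{equation}
is an isometry of $H$. Its adjoint $T_b^*u(w)=d^{-1/2}\sum_{b(z)=w}u(z)$ is a left inverse. Degree one gives the M\"obius shifts and rotations, and $T_{z^d}$ extends $h_d$ to nonradial functions.

\begin{theorem}\label{thm:main}
Let $I$ be one of the functionals \eqref{I}. The functional $J:H\to[0,\infty]$ defined in \eqref{J} is convex and has the following properties.
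\begin{itemize}
\item[(a)] $J(T_bu)=J(u)$ for all $u\in H$ and all Blaschke products $b$, and $J(h_su)=J(u)$ for all $u\in H_r$ and $s>0$.
\item[(b)] $I\le J$ on $H$, and $\sup_{\|u\|\le1}J(u)=C_I$.
\item[(c)] The restriction of $J$ to the open unit ball of $H$ is continuous, but it is not sequentially weakly continuous at any point.
\item[(d)] Let $I=I_1$ or $I=I_2$, and let $u_k$ be bounded in $H$. Then $J(u_k)\to0$ if and only if
\begin{equation}\label{Dweak}
T_{c_k}T_{b_k}^*u_k\wto0\quad\text{for all sequences of Blaschke products } b_k,c_k.
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:lux}
The Luxemburg norm $\|u\|_J=\inf\{\lambda>0: J(u/\lambda)\le C_I\}$ has the invariance properties (a) and satisfies $\|u\|_J\le\|u\|$. It is not sequentially weakly continuous at any point of $H$. The functional $I$ is continuous on $(H,\|\cdot\|_J)$, and $I(u)\le C_I$ whenever $\|u\|_J\le1$.
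\end{corollary}

\subsection{Dilations and M\"obius transformations}

The model for Theorem~\ref{thm:main} is $\int_{\R^N}|u|^{2^*}dx$, where $N>2$ and $2^*=\frac{2N}{N-2}$. That functional is convex, invariant under translations and dilations, and nowhere weakly continuous. It is also \emph{cocompact}: it tends to zero on any bounded sequence that stays weakly null after arbitrary translations and dilations. The functional $I_1$ behaves differently. It has no noncompact invariance of this kind, and by Lions \cite{Li} its restriction to the unit ball is weakly continuous away from the origin.

Two partial substitutes are known. The functionals $I_2$ and $I_3$ are M\"obius invariant. The weighted $L^p$ norms of radial functions studied in \cite{AOT} are dilation invariant. Adimurthi and Tintarev \cite[Section~1]{AT} posed the problem of finding a sharp critical nonlinearity with both invariances. Tintarev \cite[Section~4]{Ti} proved that no nonzero functional $\int_BF(|x|,u)\,dx$ with $0\le F\in C^1$ has both. He conjectured that there is nevertheless a continuous convex functional, bounded on the unit ball, that has both invariances and is nowhere weakly continuous. It should generate a space of Orlicz type in which the Trudinger--Moser functional is continuous and is bounded on bounded sets. Later work \cite{AT2,BMM} described the loss of compactness in the embedding into $\exp L^2$, a space which has neither invariance.

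Corollary~\ref{cor:lux} proves the conjecture, with one unavoidable correction. The functional $I_1$ is unbounded on $\{\|u\|\le\lambda\}$ for every $\lambda>1$, so it cannot be bounded on \emph{all} bounded sets of a normed space into which $H$ embeds continuously. What one can ask is that it be bounded on a ball containing the unit ball of $H$. We obtain this with no loss in the constant. Likewise, the value $+\infty$ in Theorem~\ref{thm:main} is forced by (a) and (b); see \eqref{blow}.

Functions of $\|u\|$ alone are invariant for trivial reasons. The cocompactness (d) excludes such answers. We do not claim (d) for $I_3$, whose quadratic part is a Hardy term; the Hardy term is not cocompact for $N>2$ either.

\subsection{Invariant symmetrization}

For $u\in H$ define a radial function $u^\flat$ by
\begin{equation}\label{flat}
u^\flat(r)=\sup_b\ \frac1{2\pi d}\int_0^{2\pi}\sum_{b(z)=r^de^{i\theta}}|u(z)|\,d\theta,\qquad0<r<1,
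\end{equation}
where $b$ runs over all Blaschke products and $d=\deg b$. The integrand is understood as the trace of $\sqrt d\,T_b^*|u|\in H$ on a circle. The nonlinearity of Theorem~\ref{thm:main} is
\begin{equation}\label{J}
J(u)=\sup_{s>0}I(h_su^\flat).
\end{equation}
Write $g(z)=\frac1{2\pi}\log\frac1{|z|}$, and let $m_t=\min(g,t)$, $t>0$, be the Moser functions. Let $\cP$ be the cone of superharmonic functions in $H$.

\begin{theorem}\label{thm:sym}
Formula \eqref{flat} defines a map from $H$ to $H_r$, and it is the only such map with the following five properties:
\begin{itemize}
\item[(S1)] $|u|\le|v|$ implies $u^\flat\le v^\flat$;
\item[(S2)] $(u+v)^\flat\le u^\flat+v^\flat$ and $(\lambda u)^\flat=|\lambda|u^\flat$ for $\lambda\in\R$;
\item[(S3)] $(T_bu)^\flat=h_du^\flat$ for every Blaschke product $b$ of degree $d$;
\item[(S4)] $\|u^\flat\|\le\|u\|$;
\item[(S5)] $m_t^\flat=m_t$ for all $t>0$.
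\end{itemize}
This map is norm continuous, and on $H_r$ it commutes with every $h_s$. Moreover,
\begin{equation}\label{energy}
\|u\|^2=\|u^\flat\|^2+\dist(|u|,\cP)^2,
\end{equation}
and, if $\sigma$ is Lebesgue measure or $\mu$,
\begin{equation}\label{distr}
\sigma\{|u|\ge a\}\le\sigma\{u^\flat\ge a\}\qquad\text{for all }a>0.
\end{equation}
\end{theorem}

The closest earlier construction is the rearrangement by capacities of level sets, which underlies Maz'ya's capacitary versions of the Sobolev and Moser inequalities \cite{Ma}. It too transforms correctly under \eqref{Tb}. However, it is not subadditive, and the usual remedy of averaging it loses the sharp constant. The point of \eqref{flat} is that (S2) and (S4) hold together. Gaining subadditivity through a supremum of integrals is familiar from Baernstein's star function \cite{Ba}.

\subsection{Main results}

Besides Theorems~\ref{thm:main} and~\ref{thm:sym}, we obtain a scale of invariant norms with sharp constants. Write $u^\flat=W_u\circ g$ and set
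\[
[u]_p=\Big(\int_0^\infty\frac{W_u(t)^p}{t^{1+p/2}}\,dt\Big)^{1/p}\quad(2\le p<\infty),
\qquad [u]_\infty=\sup_{t>0}\frac{W_u(t)}{\sqrt t}.
\]
Up to constant factors, these agree with the norms of \cite{AOT} on radial superharmonic functions, and for $p=\infty$ on all radial functions. If $p=2^*$, then $[u]_p^p$ is a constant multiple of $\int_{\R^N}|v|^{2^*}dy$, where $v(y)=W_u(|y|^{2-N})$.

\begin{theorem}\label{thm:scale}
Each $[\,\cdot\,]_p$ is a norm on $H$, invariant under all $T_b$ and, on $H_r$, under all $h_s$. One has $[u]_2\le2\|u\|$. For $2<p<\infty$ and $\alpha=\frac p2-1$,
\begin{equation}\label{bliss}
[u]_p^p\le\frac2p\left(\frac{\alpha\,\Gamma(p/\alpha)}{\Gamma(1/\alpha)\,\Gamma((p-1)/\alpha)}\right)^{\alpha}\|u\|^p .
\end{equation}
Equality holds for $u\ne0$ if and only if $|u|\in\cP$ and $W_u(t)=ct(1+\lambda t^\alpha)^{-1/\alpha}$ for some $c,\lambda>0$. Finally,
\begin{equation}\label{stab}
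\|u\|^2-[u]_\infty^2=\inf_{\lambda\ge0,\ t>0,\ b}\big\||u|-\lambda\,m_t\circ b\big\|^2 .
\end{equation}
\end{theorem}

The two ends of this scale are extremal. The next statement is in the spirit of the Rubel--Timoney theorem on the Bloch norm \cite{RT}.

\begin{theorem}\label{thm:opt}
Let $X$ be a continuous seminorm on $H$ such that $X(T_bu)=X(u)$ for all $u$ and $b$.
\begin{itemize}
\item[(i)] Suppose that $X(|u|)=X(u)\le\|u\|$ for all $u$, and that $I_1$ is bounded on $\{X\le\theta\}$ for each $\theta<1$. Then $X(u)\ge[u]_\infty$ for all $u$. The norm $[\,\cdot\,]_\infty$ itself satisfies these hypotheses.
\item[(ii)] Suppose that $X\ne0$ and that $|u|\le|v|$ implies $X(u)\le X(v)$. Then there are $c,C>0$ such that $c[u]_\infty\le X(u)\le C[u]_2$ for all $u$.
\end{itemize}
\end{theorem}

For $I=I_1,I_2$ the norm $\|\cdot\|_J$ is equivalent to $[\,\cdot\,]_\infty$, by \eqref{twosided}. Up to equivalence it is therefore the weakest invariant lattice norm.

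The uniqueness, optimality and cocompactness statements above use all Blaschke products. If one admits only the two families of \cite{AT}, a variant of $J$ is cocompact with respect to these alone. Let $P:H\to H_r$ be the angular average, and let $\eta$ range over the conformal automorphisms of $B$.

\begin{theorem}\label{thm:product}
Let $I=I_1$ or $I=I_2$, and put
\[
J^0(u)=\sup_\eta\ \max\{I(u\circ\eta),\,J(P(u\circ\eta))\}.
\]
Then $J^0$ is convex and M\"obius invariant, and $I\le J^0\le J$. On $H_r$ one has $J^0=J$, so $J^0$ is dilation invariant there. A bounded sequence $u_k$ satisfies $J^0(u_k)\to0$ if and only if $h_{s_k}P(u_k\circ\eta_k)\wto0$ for all sequences $s_k>0$ and $\eta_k$.
\end{theorem}

Section~2 establishes the properties of $u^\flat$, parts (a) and (b) of Theorem~\ref{thm:main}, and Theorem~\ref{thm:scale}. Section~3 treats uniqueness and optimality, and Section~4 treats compactness. The Appendix collects the notation and the standard facts that we use.

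\section{Proof of the invariant inequality}

For $\varphi\in\cP$ let $\fl\varphi$, the flux of $\varphi$, be the total mass of the measure $-\Delta\varphi$. Define
\[
\cP_t=\{\varphi\in\cP:\ \varphi\le t,\ \fl\varphi\le1\},\qquad t>0.
\]
By \eqref{flux},
\begin{equation}\label{gram}
\ip\varphi\psi\le\min(s,t)=\ip{m_s}{m_t}\qquad\text{for }\varphi\in\cP_s,\ \psi\in\cP_t.
\end{equation}
For a Blaschke product $b$ of degree $d$ put
\[
m_{b,t}=d^{-1}m_{dt}\circ b=\min(d^{-1}g\circ b,\,t).
\]
Then $\|m_{b,t}\|^2=t$, and $m_{b,t}\in\cP_t$ by \eqref{pushpull}. By \eqref{mean} and \eqref{push}, the definition \eqref{flat} says that $W_u(t)=\sup_b\ip{|u|}{m_{b,t}}$.

Our first lemma is a weak form of Hilbert's lemniscate theorem.

\begin{lemma}\label{lem:closure}
Every $\varphi\in\cP_t$ is the weak limit in $H$ of a sequence $m_{b_k,t}$. Consequently,
\begin{equation}\label{W}
W_u(t)=\sup_{\varphi\in\cP_t}\ip{|u|}\varphi .
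\end{equation}
\end{lemma}

\begin{proof}
Let $G(z,w)=g(\eta_w(z))$ be the Green function, and put $G(\cdot,w)=0$ for $|w|=1$. The map $w\mapsto G(\cdot,w)$ is continuous from $\overline B$ to $L^1(B)$, since it is continuous for a.e.\ convergence and bounded in $L^2(B)$. Hence weak convergence of probability measures on $\overline B$ implies $L^1$ convergence of their Green potentials.

The function $\varphi$ is the Green potential of $\nu=-\Delta\varphi$, and $\nu(B)\le1$. Adding an atom on $\partial B$ makes $\nu$ a probability measure without changing its potential. Approximate this measure weakly by measures $d^{-1}\sum_{j=1}^d\delta_{w_j}$ with $w_j\in B$. Their potentials are $d^{-1}g\circ b$ with $b=\prod_j\eta_{w_j}$. Along this sequence $m_{b,t}\to\min(\varphi,t)=\varphi$ in $L^1$. As $\|m_{b,t}\|^2=t$, the convergence is also weak in $H$.
\end{proof}

\begin{lemma}\label{lem:basic}
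The function $W_u$ is concave and nondecreasing, and $0\le W_u(t)\le\sqrt t\,\|u\|$. Properties (S1), (S2), (S3) and (S5) hold, and
\begin{equation}\label{contract}
[T_b^*u]_\infty\le[u]_\infty .
\end{equation}
If $u=w\circ g$ is radial, then $W_u$ is the least concave majorant of $|w|$. In particular, $(h_su)^\flat=h_su^\flat$ on $H_r$.
\end{lemma}

\begin{proof}
We use \eqref{W}. The sets $\cP_t$ increase with $t$ and satisfy $\theta\cP_s+(1-\theta)\cP_t\subset\cP_{\theta s+(1-\theta)t}$ for $0\le\theta\le1$. By \eqref{gram}, $\|\varphi\|^2\le t$ on $\cP_t$. This gives the first assertion. Properties (S1) and (S2) hold because $\ip\cdot\varphi$ preserves order when $\varphi\in\cP$.

Let $b^*=\sqrt d\,T_b$ and $b_*=\sqrt d\,T_b^*$. We have
\[
\ip{b^*|u|}{d^{-1}b^*\psi}=\ip{|u|}\psi,\qquad \ip{b^*|u|}\varphi=\ip{|u|}{b_*\varphi}.
\]
Take $\psi\in\cP_{dt}$ and $\varphi\in\cP_t$. By \eqref{pushpull}, the first identity gives $W_{u\circ b}(t)\ge W_u(dt)$ and the second gives the reverse inequality. This is (S3). Since $|b_*u|\le b_*|u|$, we get in the same way $W_{b_*u}(dt)\le d\,W_u(t)$, which implies \eqref{contract}.

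Let $u=w\circ g$. Testing with $m_t$ gives $W_u\ge|w|$. Conversely, let $a+ct$ be an affine majorant of $|w|$ on $[0,\infty)$, so that $a,c\ge0$. If $u$ is bounded, then $|u|-c\,m_T\le a$ for large $T$. For $\varphi\in\cP_t$, \eqref{flux} and \eqref{gram} then give
\[
\ip{|u|}\varphi=\ip{|u|-c\,m_T}\varphi+c\ip{m_T}\varphi\le a+ct.
\]
Truncation extends this to unbounded $u$. So $W_u$ is the least concave majorant of $|w|$, and (S5) follows.
\end{proof}

Let $Ru$ be the element of least norm in $\{v\in H:v\ge|u|\}$. Its variational inequality gives
\begin{equation}\label{R}
Ru\in\cP,\qquad \ip{|u|}{Ru}=\|Ru\|^2 .
\end{equation}
Hence $\ip{|u|-Ru}{p-Ru}\le0$ for all $p\in\cP$, so $Ru$ is the projection of $|u|$ on the cone $\cP$.

The next lemma is the main step. Its first half is a duality argument related to Hansson's proof of the capacitary inequality \cite{Ha}. Its second half uses a discrete analogue of the nonlinear Riesz representation of El Karoui and F\"ollmer \cite{EF}, and an argument of Lewy--Stampacchia type (see \cite{KS}).

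\begin{lemma}\label{lem:energy}
For every $u\in H$ we have $u^\flat\in H_r\cap\cP$ and $\|u^\flat\|=\|Ru\|$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Let $0=t_0<t_1<\dots<t_n$. Interpolate $W_u$ linearly between these nodes, with $W_u(0)=0$, and continue by a constant after $t_n$. Since $W_u$ is concave and nondecreasing, the corresponding radial function is $q=\sum_ic_im_{t_i}$ with $c_i\ge0$. For any $\varphi_i\in\cP_{t_i}$, \eqref{gram} gives $\|\sum c_i\varphi_i\|\le\|q\|$. Hence
\[
\sum_ic_i\ip{|u|}{\varphi_i}\le\Big\langle Ru,\sum_ic_i\varphi_i\Big\rangle\le\|Ru\|\,\|q\|.
\]
The supremum of the left side over the $\varphi_i$ is $\sum c_iW_u(t_i)=\sum c_i\ip q{m_{t_i}}=\|q\|^2$. So $\|q\|\le\|Ru\|$. As the partition is refined and $t_n\to\infty$, the functions $q$ converge to $u^\flat$ pointwise, and therefore weakly in $H$. Thus $u^\flat\in H_r\cap\cP$ and $\|u^\flat\|\le\|Ru\|$.

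\emph{Lower bound.} Let $p\in\cP$ be bounded with finite flux, and let $\delta>0$. Put $p_0=p$. Given $p_j\in\cP$, let $\varphi_j$ be its projection on the closed convex set $\{v\in H:v\le\delta\}$, and put $p_{j+1}=p_j-\varphi_j$. We need three facts.

First, $\ip{p_{j+1}}{v-\varphi_j}\le0$ for all $v\le\delta$. Taking $v=\varphi_j-f$ with $f\ge0$ shows that $p_{j+1}\in\cP$. Taking the supremum over $v$ and using \eqref{flux} gives
\begin{equation}\label{contact}
\ip{p_{j+1}}{\varphi_j}=\delta\fl p_{j+1}.
\end{equation}

Second, $\varphi_j\in\cP$. Indeed, let $\psi$ be the element of least norm in $\{v\ge\varphi_j\}$. Then $\psi\in\cP$. Also $\psi\le\delta$, because $\min(\psi,\delta)$ is a competitor of no greater norm. From $\|\psi\|\le\|\varphi_j\|$ and $\ip{p_j}\psi\ge\ip{p_j}{\varphi_j}$ we get $\|p_j-\psi\|\le\|p_j-\varphi_j\|$. By uniqueness of the projection, $\varphi_j=\psi$.

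Third, $p_{j+1}$ is the element of least norm in $\{v\ge p_j-\delta\}$. By truncation, $0\le p_{j+1}\le(\sup p_j-\delta)_+$. So $p_j=0$ for large $j$, and $p=\sum_j\varphi_j$ is a finite sum.

Put $c_j=\fl\varphi_j$. Flux is additive, so $\sum c_j=\fl p$, and \eqref{contact} gives
\[
\|p\|^2\ge2\sum_j\ip{\varphi_j}{p_{j+1}}=2\delta\sum_j\sum_{i>j}c_i .
\]
We omit from now on the indices with $c_j=0$, for which $\varphi_j=0$. The radial function $q=\sum_jc_jm_{\delta/c_j}$ satisfies
\[
\|q\|^2=\delta\sum_{i,j}\min(c_i,c_j)\le\delta\fl p+\|p\|^2 .
\]
Since $\varphi_j/c_j\in\cP_{\delta/c_j}$,
\[
\ip{|u|}p\le\sum_jc_jW_u(\delta/c_j)=\ip{u^\flat}q\le\|u^\flat\|\big(\|p\|^2+\delta\fl p\big)^{1/2}.
\]
Letting $\delta\to0$ gives $\ip{|u|}p\le\|u^\flat\|\,\|p\|$. By density (see the Appendix) this holds for all $p\in\cP$. Take $p=Ru$ and use \eqref{R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}, except for uniqueness]
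Lemmas~\ref{lem:basic} and~\ref{lem:energy} give (S1)--(S5), the commutation with $h_s$, and \eqref{energy}.

Let $u_k\to u$ in $H$. Then $|W_{u_k}(t)-W_u(t)|\le\sqrt t\,\|u_k-u\|$, so $u_k^\flat\wto u^\flat$. By \eqref{energy} the norms converge as well, so $u_k^\flat\to u^\flat$.

Let $E=\{|u|\ge a\}$ have positive measure, and put $t=1/\capa E$. By Lemma~\ref{lem:cap}, $te_E\in\cP_t$ and $\ip{|u|}{te_E}\ge a$. Hence
\begin{equation}\label{Wcap}
W_u\big(1/\capa\{|u|\ge a\}\big)\ge a .
\end{equation}
So $u^\flat\ge a$ on $\{g\ge t\}$, and \eqref{distr} follows from \eqref{isocap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: convexity, (a) and (b)]
Write $I(u)=\int_BF(|u|)\,d\sigma$, where $F$ is convex and increasing on $[0,\infty)$ and $F(0)=0$. For fixed $s$ and $x\neq0$, the map $u\mapsto h_su^\flat(x)$ is a seminorm. So $J$ is convex. Part (a) follows from (S3), the commutation with $h_s$, and $h_sh_{s'}=h_{ss'}$. By \eqref{distr}, $I(u)\le I(u^\flat)\le J(u)$. If $\|u\|\le1$, then $\|h_su^\flat\|\le1$ for all $s$, so $J(u)\le C_I$.
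\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
The norm axioms and the invariance follow from Theorem~\ref{thm:sym}. The function $W_u$ vanishes at $0$ and has $\int_0^\infty (W_u')^2dt=\|u^\flat\|^2$. The one-dimensional Hardy inequality gives $[u]_2\le2\|u^\flat\|$. The inequality of Bliss \cite{Bl} states that, for $w(0)=0$ and $w'\ge0$, the integral $\int_0^\infty w^pt^{-1-p/2}dt$ is at most the constant in \eqref{bliss} times $\|w'\|_2^p$. Equality holds for $w\ne0$ exactly when $w=ct(1+\lambda t^\alpha)^{-1/\alpha}$. Together with \eqref{energy}, this proves \eqref{bliss} and its equality cases. Finally,
\[
[u]_\infty=\sup_{b,t}\ip{|u|}{m_{b,t}}/\|m_{b,t}\|,
\]
and \eqref{stab} follows by Pythagoras' theorem.
\end{proof}

The upper bound in Lemma~\ref{lem:energy} needs only \eqref{gram}, and no maximum principle. As a by-product, the M\"obius invariant inequality on the disk implies a sharp exponential inequality for any Hilbert norm with a logarithmic Green kernel, local or not and of any order.

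\begin{proposition}
Let $K$ be a real Hilbert space of measurable functions on a $\sigma$-finite measure space $(\Omega,\nu)$. Suppose that, for each bounded $f$ supported in a set of finite measure, the functional $u\mapsto\int uf\,d\nu$ is represented by some $Gf\in K$. Suppose also that, for some $A>0$,
\[
\|Gf\|_\infty\le\frac{\nu(E)}{4\pi}\log\Big(1+\frac A{\nu(E)}\Big)\quad\text{whenever }|f|\le1_E,\ 0<\nu(E)<\infty .
\]
Then $\int_\Omega(e^{4\pi u^2}-1)\,d\nu\le\frac A\pi\,C_{I_3}$ whenever $\|u\|_K\le1$.
\end{proposition}

\begin{proof}
Let $W(t)$ be the supremum of $\int uf\,d\nu$ over those $f$ with $\|f\|_1\le1$ and $\|Gf\|_\infty\le t$. It is concave and nondecreasing. The corresponding elements $Gf$ satisfy \eqref{gram}. So $W(t)\le\sqrt t$, and the first half of the proof of Lemma~\ref{lem:energy}, with $u$ in place of $|u|$ and $Ru$, gives $\|W\circ g\|\le1$.

Let $E\subset\{|u|\ge a\}$ have finite positive measure, and define $t$ by $\nu(E)=A/(e^{4\pi t}-1)$. The choice $f=1_E\operatorname{sgn}u/\nu(E)$ shows that $W(t)\ge a$. Hence $\nu(E)=\frac A\pi\mu\{g\ge t\}\le\frac A\pi\mu\{W\circ g\ge a\}$. The integral is therefore at most $\frac A\pi I_3(W\circ g)$.
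\end{proof}

\section{Uniqueness and optimality}

Both results use the smoothness of the Hilbert norm in the following form.

\begin{lemma}\label{lem:tangent}
Let $\varphi\in H\setminus\{0\}$. Let $q$ be a seminorm with $q(v)\le\|\varphi\|\,\|v\|$ for all $v$, and $q(\varphi)=\|\varphi\|^2$. Then $q(v)\ge\ip v\varphi$ for all $v$.
\end{lemma}

\begin{proof}
As $\varepsilon\downarrow0$,
\[
\|\varphi\|^2\le q(\varphi-\varepsilon v)+\varepsilon q(v)\le\|\varphi\|^2-\varepsilon\ip v\varphi+\varepsilon q(v)+O(\varepsilon^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:sym}]
Let $S:H\to H_r$ satisfy (S1)--(S5). Fix $t>0$ and let $q(u)$ be the value of $Su$ on the circle $\{g=t\}$. By (S2) and (S4), $q$ is a seminorm with $q(u)\le\sqrt t\,\|u\|$. By (S2), (S3) and (S5), $q(m_{b,t})=t$ for every $b$. So (S1) and Lemma~\ref{lem:tangent} give $q(u)=q(|u|)\ge\ip{|u|}{m_{b,t}}$. Hence $Su\ge u^\flat$.

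Put $v=S(Ru)$. By (S1), $u^\flat\le Su\le v$. By (S4) and Lemma~\ref{lem:energy}, $\|v\|\le\|Ru\|=\|u^\flat\|$. Since $u^\flat\in\cP$,
\[
\|v-u^\flat\|^2=\|v\|^2-\|u^\flat\|^2-2\ip{v-u^\flat}{u^\flat}\le0 .
\]
So $v=u^\flat$, and therefore $Su=u^\flat$.
\end{proof}

Next we compare $[u]_\infty$ with the two quantities
\[
\kappa(u)=\sup_{a>0}a\sqrt{\capa\{|u|\ge a\}},\qquad
D(u)=\sup_{b,c}|\ip{T_cT_b^*u}{m_1}|,
\]
where $b$ and $c$ run over Blaschke products. We write $M_\tau=m_\tau/\sqrt\tau=h_{1/\tau}m_1$.

\begin{lemma}\label{lem:equiv}
For all $u\in H$,
\[
\kappa(u)\le[u]_\infty\le3\kappa(u),\qquad D(u)\le[u]_\infty\le6D(u).
\]
\end{lemma}

\begin{proof}
The inequality $\kappa(u)\le[u]_\infty$ follows from \eqref{Wcap}. For the converse we may assume, by truncation, that $u$ is bounded. Fix $a>0$ and put $E_j=\{|u|\ge2^ja\}$. Then $|u|\le a+\sum_{j\ge0}2^ja\,e_{E_j}$, and the sum is finite. For $\varphi\in\cP_t$, \eqref{flux} and Lemma~\ref{lem:cap} give
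\[
\ip{|u|}\varphi\le a+t\sum_{j\ge0}2^ja\capa E_j\le a+2t\kappa(u)^2/a .
\]
Optimizing in $a$ gives $[u]_\infty\le2\sqrt2\,\kappa(u)$.

By invariance and \eqref{contract}, $|\ip{T_cT_b^*u}{m_1}|\le[T_cT_b^*u]_\infty\le[u]_\infty$. For the last inequality, note that $M_{j/l}=T_{z^l}T_{z^j}^*m_1$ for positive integers $j,l$. Also $T_bT_{z^l}=T_{b^l}$, where $b^l$ is the $l$th power of $b$. Hence
\[
|\ip u{T_bM_{j/l}}|=|\ip{T_{z^j}T_{b^l}^*u}{m_1}|\le D(u).
\]
By continuity, $|\ip u{T_bM_\tau}|\le D(u)$ for all $\tau>0$. Since $m_{b,t}=\sqrt t\,T_bM_{dt}$, Lemma~\ref{lem:closure} gives $|\ip u\varphi|\le\sqrt t\,D(u)$ for all $\varphi\in\cP_t$. Apply this to $\varphi=te_E$, where $E=\{\pm u\ge a\}$ and $t=1/\capa E$. We get $\kappa(u_\pm)\le D(u)$, so $[u]_\infty\le[u_+]_\infty+[u_-]_\infty\le6D(u)$.
\end{proof}

Write again $I(u)=\int_BF(|u|)\,d\sigma$. We have $h_su^\flat\le[u]_\infty\sqrt g$ for all $s$. On $\{g\ge1\}$ we have $h_su^\flat\ge W_u(s)/\sqrt s$. Therefore
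\begin{equation}\label{twosided}
\sigma\{g\ge1\}\,F([u]_\infty)\le J(u)\le\int_BF\big([u]_\infty\sqrt g\big)\,d\sigma .
\end{equation}
Let $I=I_1$ or $I=I_2$. Since $e^{4\pi a^2g}=|x|^{-2a^2}$, the integral on the right is finite when $[u]_\infty<1$. For $I_2$ we use here that the integrand is $O(g^2)$ near $\partial B$. By dominated convergence, this integral tends to $0$ as $[u]_\infty\to0$. Thus
\begin{equation}\label{Jzero}
J(u_k)\to0\iff[u_k]_\infty\to0\qquad(I=I_1,I_2),
\end{equation}
and $\|\cdot\|_J$ is equivalent to $[\,\cdot\,]_\infty$. We also record that, for all three functionals and every $\lambda>1$,
\begin{equation}\label{blow}
I(\lambda M_\tau)\ge\pi e^{-4\pi\tau}F(\lambda\sqrt\tau)\to\infty\qquad(\tau\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
On $H_r$ the seminorm $X$ is invariant under $h_s$ for integer $s$. It is therefore invariant for rational $s$, and by continuity for all $s>0$.

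(i) The number $X(M_\tau)\le1$ does not depend on $\tau$. If it were less than $1$, then \eqref{blow} with $\lambda$ close to $1$ would contradict the hypothesis. So $X(m_{b,t})=\sqrt t$ for all $b$ and $t$. Lemma~\ref{lem:tangent} with $q=\sqrt t\,X$ gives $\sqrt t\,X(u)\ge\ip{|u|}{m_{b,t}}$, and hence $X(u)\ge[u]_\infty$. The norm $[\,\cdot\,]_\infty$ satisfies the hypotheses by Theorem~\ref{thm:scale}, the bound $I\le J$, and \eqref{twosided}.

(ii) By concavity, $0\le W_u'(t)\le W_u(t)/t$. Hence
\[
X(u)\le X(Ru)\le C\|Ru\|=C\|u^\flat\|\le C[u]_2 .
\]

For the lower bound, choose $\chi\in C_0^\infty(B)$ with $|\chi|\le1$ and $X(\chi)>0$. Choose $\tau>0$ so that $\chi$ is supported in $\{g\ge\tau\}$, and put $c_0=\sqrt\tau\,X(\chi)$. For $0<\theta<1$ let $f_\theta(y)=(y-\theta)_+/(1-\theta)$. Then $f_\theta(m_\tau/\tau)\ge|\chi|$, and
\[
f_\theta(m_{b,t}/t)=\sqrt{\tau/t}\;T_bh_{\tau/(dt)}\big(f_\theta(m_\tau/\tau)\big).
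\]
So $X(f_\theta(m_{b,t}/t))\ge c_0/\sqrt t$ for all $b$, $t$ and $\theta$.

Let $K\subset B$ be a finite union of disjoint closed disks, and put $t=1/\capa K$. The function $te_K\in\cP_t$ has norm $\sqrt t$, so for it the convergence in Lemma~\ref{lem:closure} is strong. It follows that
\begin{equation}\label{XK}
X(f_\theta(e_K))\ge c_0\sqrt{\capa K}.
\end{equation}

Now let $u\in C_0^\infty(B)$, $a>0$, $U=\{|u|>a\}$, and let $K\subset U$ be as above. The function $e_K$ is continuous on $\overline B$. Since $B\setminus K$ is connected, $e_K<1$ outside $K$. So $\{e_K\ge\theta\}\subset U$ for $\theta$ close to $1$, and then $|u|\ge af_\theta(e_K)$. By \eqref{XK}, $X(u)\ge c_0a\sqrt{\capa K}$.

By Vitali's covering theorem, an increasing sequence of such sets $K_n$ exhausts $U$ up to a null set. Any weak limit point of $e_{K_n}$ equals $1$ a.e.\ on $U$, so $\capa U\le\sup_n\capa K_n$. Thus $X(u)\ge c_0\kappa(u)\ge c_0[u]_\infty/3$. By density this holds on $H$.
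\end{proof}

\section{Loss of compactness}

Part (d) of Theorem~\ref{thm:main} is contained in the following statement.

\begin{theorem}\label{thm:coco}
Let $u_k$ be bounded in $H$, let $2<p<\infty$, and let $I=I_1$ or $I=I_2$. Then each of the conditions $[u_k]_\infty\to0$, $[u_k]_p\to0$ and $J(u_k)\to0$ is equivalent to \eqref{Dweak}.
\end{theorem}

\begin{proof}
Condition \eqref{Dweak} implies $D(u_k)\to0$, so $[u_k]_\infty\to0$ by Lemma~\ref{lem:equiv}.

Conversely, let $[u_k]_\infty\to0$ and put $v_k=T_{c_k}T_{b_k}^*u_k$. Then $v_k$ is bounded, and $[v_k]_\infty\to0$ by \eqref{contract}. For $0\le f\in C_0^\infty(B)$, the potential $Gf$ is a multiple of an element of some $\cP_t$. So $\int v_kf\,dx=\ip{v_k}{Gf}\to0$, and $v_k\wto0$.

The remaining equivalences follow from \eqref{Jzero} and from
\[
\tfrac2p[u]_\infty^p\le[u]_p^p\le[u]_\infty^{p-2}[u]_2^2\le4[u]_\infty^{p-2}\|u\|^2 .
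\]
The first of these inequalities holds because $W_u$ is nondecreasing.
\end{proof}

Weak discontinuity comes from the next lemma. It shows that $u^\flat$ detects arbitrarily small perturbations placed far away.

\begin{lemma}\label{lem:jump}
Let $u\in H$, $\varepsilon>0$ and $\theta=1+\varepsilon^2$. There is a sequence $u_k\wto u$ with $\|u_k-u\|\le\varepsilon\|u\|$ such that
\[
\liminf_kJ(\lambda u_k)\ge J(\sqrt\theta\,\lambda u)\qquad\text{for all }\lambda>0.
\]
\end{lemma}

\begin{proof}
Let $v=\varepsilon h_{\varepsilon^2}u^\flat=W_u(\varepsilon^2g)$ and $\zeta_k=1-1/k$. Put $v_k=v\circ\eta_{\zeta_k}$ and $u_k=u+v_k$. Then $v_k\ge0$, $v_k\wto0$ and $\|v_k\|\le\varepsilon\|u\|$.

Fix $t$ and $b$. Put $\varphi=m_{b,\theta t}$, $\psi_k=m_{\theta t/\varepsilon^2}\circ\eta_{\zeta_k}$ and $\chi_k=(\varphi+\varepsilon^2\psi_k)/\theta$. Then $\chi_k\in\cP$ and $\fl\chi_k\le1$. Both $\varphi$ and $\varepsilon^2\psi_k$ are at most $\theta t$. Moreover, $\varphi$ vanishes continuously at $\partial B$, and $\psi_k\to0$ locally uniformly in $B$. So $\sup\chi_k\le t+o(1)$, and $\chi_k$ lies in $\cP_t$ after multiplication by a factor $1-o(1)$.

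We have $|u_k|\ge|u|-v_k$ and $|u_k|\ge v_k-|u|$. Since $v_k,\psi_k\wto0$ and $\ip{v_k}{\psi_k}=W_u(\theta t)$, it follows that
\[
\liminf_kW_{u_k}(t)\ge\liminf_k\ip{|u_k|}{\chi_k}\ge\frac{\ip{|u|}\varphi+\varepsilon^2W_u(\theta t)}\theta .
\]
Taking the supremum over $b$ gives $\liminf_kW_{u_k}(t)\ge W_u(\theta t)$. In other words, $\liminf_ku_k^\flat\ge\sqrt\theta\,h_\theta u^\flat$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c) and Corollary~\ref{cor:lux}]
On the open unit ball $J$ is convex and bounded, hence continuous. Let $0<\|u\|<1$, so that $0<J(u)<\infty$. Choose $\varepsilon$ with $(1+\varepsilon)\|u\|<1$. The sequence of Lemma~\ref{lem:jump} stays in the ball, and by convexity $\liminf J(u_k)\ge\sqrt\theta J(u)>J(u)$. At $u=0$ use $u_k=\frac12m_1\circ\eta_{\zeta_k}$. This proves (c).

The invariance of $\|\cdot\|_J$ and the two inequalities in the corollary follow from (a), (b) and monotone convergence. For any $u\ne0$, Lemma~\ref{lem:jump} gives $\liminf\|u_k\|_J\ge\sqrt\theta\,\|u\|_J$. The point $u=0$ is treated as before.

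Finally, $I$ is finite on $H$. Indeed, any $u$ is the midpoint of a test function and an element of the unit ball. A finite convex function that is bounded on a ball of a normed space is continuous on that space.
\end{proof}

The cocompactness in Theorem~\ref{thm:product} is a hyperbolic counterpart of results in \cite{AT2,BMM}. We give a direct argument.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Convexity, M\"obius invariance and $I\le J^0$ are clear from the definition. The profile of $Pv$ is $t\mapsto\ip v{m_t}$, and its modulus is at most the concave function $W_v$. So $(Pv)^\flat\le v^\flat$ by Lemma~\ref{lem:basic}. Together with Theorem~\ref{thm:main}(a),(b), this gives $J^0\le J$. For radial $u$ the choice $\eta=\mathrm{id}$ gives equality.

Let $u_k$ be bounded. Since $\sqrt t$ is concave, Lemma~\ref{lem:basic} shows that
\[
\varepsilon_k:=\sup_\eta\,[P(u_k\circ\eta)]_\infty=\sup_{\eta,t}\frac{|\ip{u_k\circ\eta}{m_t}|}{\sqrt t}
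=\sup_{\eta,s}|\ip{h_sP(u_k\circ\eta)}{m_1}| .
\]
As in Theorem~\ref{thm:coco}, the weak convergence condition is equivalent to $\varepsilon_k\to0$. By \eqref{twosided}, this is equivalent to $\sup_\eta J(P(u_k\circ\eta))\to0$. It remains to show that $\varepsilon_k\to0$ implies $\sup_\eta I(u_k\circ\eta)\to0$.

Enlarging $\varepsilon_k$ if necessary, we may assume that $\varepsilon_k>0$. Let $v=u_k\circ\eta$. The circle means $A_tv$ defined in the Appendix satisfy $|A_tv|\le\varepsilon_k\sqrt t$. For $a\ge2\varepsilon_k$ take $t=a^2/(4\varepsilon_k^2)\ge1$. Then $|v-A_tv|>a/2$ on $\{|v|>a\}$, so \eqref{poinc} gives
\begin{equation}\label{tail}
\mu\{|v|>a\}\le16\|u_k\|^2a^{-2}e^{-\pi a^2/\varepsilon_k^2}.
\end{equation}
Fix $a_0\in(0,1)$. By \eqref{tail} and $dx\le d\mu$, the part of $I(v)$ over $\{|v|>a_0\}$ tends to $0$ uniformly in $\eta$. The part over $\{|v|\le a_0\}$ is at most $Ca_0^2$ for $I_1$. For $I_2$ it is at most $Ca_0^2\int v^2d\mu\le Ca_0^2\|u_k\|^2$. Let $k\to\infty$ and then $a_0\to0$.
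\end{proof}

\section{Appendix}

Here we collect the standard facts used above. We write $\ip uv=\int_B\nabla u\cdot\nabla v\,dx$, and inequalities between elements of $H$ hold almost everywhere. The maps $u\mapsto|u|$, $u\mapsto\min(u,a)$ and $u\mapsto(u-a)_+$, for $a\ge0$, are continuous on $H$ and do not increase the norm.

\medskip\noindent\emph{Radial functions.} The space $H_r$ consists of the functions $w\circ g$ with $w$ locally absolutely continuous on $[0,\infty)$, $w(0)=0$ and $w'\in L^2(0,\infty)$. One has $\|w\circ g\|=\|w'\|_2$, and $h_s$ acts by $w\mapsto s^{-1/2}w(s\,\cdot)$. Since $-\Delta m_t$ is the uniform probability measure on the circle $\{g=t\}$,
\begin{equation}\label{mean}
\ip u{m_t}=\frac1{2\pi}\int_0^{2\pi}u(e^{-2\pi t+i\theta})\,d\theta .
\end{equation}
The disk $\{g\ge t\}$ has area $\pi e^{-4\pi t}$ and $\mu$-measure $\pi/(e^{4\pi t}-1)$.

\medskip\noindent\emph{Superharmonic functions.} The cone $\cP$ consists of the $\varphi\in H$ such that $\ip\varphi v\ge0$ for all $v\ge0$. Its elements are nonnegative. Every $v\in H$ with $0\le v\le1$ is a limit of test functions with values in $[0,1]$. Therefore
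\begin{equation}\label{flux}
\fl\varphi=\sup\{\ip\varphi v:\ v\in H,\ v\le1\},\qquad\varphi\in\cP .
\end{equation}
For $f\in C_0^\infty(B)$, the Green potential $Gf\in H$ satisfies $\ip v{Gf}=\int vf\,dx$. It is a limit of test functions both in $H$ and uniformly. It follows that any $\varphi\in\cP$ of finite flux is the Green potential of $-\Delta\varphi$. The dual of the cone $\{Gf:0\le f\in C_0^\infty(B)\}$ is $\{v\ge0\}$, so by the bipolar theorem that cone is dense in $\cP$. Its elements are bounded and have finite flux.

\medskip\noindent\emph{Blaschke products.} Let $b$ have degree $d$, and put $b^*u=u\circ b$. Changing variables gives $\ip{b^*u}{b^*v}=d\ip uv$. Since $b^*Gf=G(|b'|^2f\circ b)$, another change of variables shows that the adjoint of $b^*$ is
\begin{equation}\label{push}
b_*v(w)=\sum_{b(z)=w}v(z).
\end{equation}
Both operators preserve order, so by duality both preserve $\cP$. If $v\le1$, then $b^*v\le1$ and $b_*v\le d$. By \eqref{flux}, $\fl b^*\varphi\le d\fl\varphi$ and $\fl b_*\varphi\le\fl\varphi$. Thus
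\begin{equation}\label{pushpull}
d^{-1}b^*\cP_{dt}\subset\cP_t,\qquad b_*\cP_t\subset\cP_{dt}.
\end{equation}

\medskip\noindent\emph{The Poincar\'e disk.} The metric $|dz|/(1-|z|^2)$ has volume $\mu$ and Dirichlet integral $\|v\|^2$. Hardy's inequality reads $\int v^2d\mu\le\|v\|^2$. Let $A_tv(\zeta)=\ip{v\circ\eta_{-\zeta}}{m_t}$. This is the mean of $v$ over the geodesic circle with center $\zeta$ and radius $\rho=\operatorname{artanh}e^{-2\pi t}$. For smooth $v$ and a unit speed geodesic $\gamma$,
\[
|v(\gamma(\rho))-v(\gamma(0))|^2\le\rho\int_0^\rho|\nabla v(\gamma(s))|^2ds,
\]
where the gradient is hyperbolic. Integrate this over the unit tangent bundle and use the invariance of Liouville measure. By density we obtain, for all $v\in H$,
\begin{equation}\label{poinc}
\|v-A_tv\|_{L^2(\mu)}\le\rho\|v\|\le2e^{-2\pi t}\|v\|,\qquad t\ge1 .
\end{equation}

\medskip\noindent\emph{Capacity.} Let $E\subset B$ be measurable. Call $v\in H$ admissible if $v\ge1$ a.e.\ on $E$, and suppose that an admissible function exists. Let $e_E$ be the admissible function of least norm, and put $\capa E=\|e_E\|^2$. If $E$ is a finite union of disjoint closed disks, then $e_E$ is the classical condenser potential.

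\begin{lemma}\label{lem:cap}
One has $e_E\in\cP$, $e_E\le1$, $\fl e_E\le\capa E$, and $\ip v{e_E}\ge\capa E$ for every admissible $v$. If $E$ has positive measure and $\sigma$ is Lebesgue measure or $\mu$, then
\begin{equation}\label{isocap}
\sigma(E)\le\sigma\{g\ge1/\capa E\}.
\end{equation}
\end{lemma}

\begin{proof}
The bound $\ip v{e_E}\ge\|e_E\|^2$ is the variational inequality for $e_E$. Apply it to $v=e_E+f$ with $f\ge0$ to get $e_E\in\cP$. Apply it to $v=2e_E-f$ with $f\le1$ to get the flux bound. Truncation gives $e_E\le1$.

Suppose that $\sigma(E)\ge\sigma\{g\ge t\}$. The symmetric decreasing rearrangement $e^*$ of $e_E$ with respect to $\sigma$ equals $1$ on $\{g\ge t\}$. The P\'olya--Szeg\H o inequality, Euclidean or hyperbolic \cite{Ba}, gives $e^*\in H_r$ and $\|e^*\|\le\|e_E\|$. Hence $1=\ip{e^*}{m_t}^2\le t\capa E$, which proves \eqref{isocap}.
\end{proof}

\begin{thebibliography}{99}

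\bibitem{AOT} Adimurthi, J.~M. do \'O, K.~Tintarev, Cocompactness and minimizers for inequalities of Hardy--Sobolev type involving $N$-Laplacian, NoDEA Nonlinear Differential Equations Appl. 17 (2010), 467--477.

\bibitem{AT} Adimurthi, K.~Tintarev, On a version of Trudinger--Moser inequality with M\"obius shift invariance, arXiv:0909.0692.

\bibitem{AT2} Adimurthi, C.~Tintarev, On compactness in the Trudinger--Moser inequality, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014), 399--416.

\bibitem{Ba} A.~Baernstein II, \emph{Symmetrization in Analysis}, Cambridge University Press, 2019.

\bibitem{BMM} H.~Bahouri, M.~Majdoub, N.~Masmoudi, Lack of compactness in the 2D critical Sobolev embedding, the general case, J. Math. Pures Appl. 101 (2014), 415--457.

\bibitem{Bl} G.~A. Bliss, An integral inequality, J. London Math. Soc. 5 (1930), 40--46.

\bibitem{EF} N.~El Karoui, H.~F\"ollmer, A non-linear Riesz representation in probabilistic potential theory, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005), 269--283.

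\bibitem{Ha} K.~Hansson, Imbedding theorems of Sobolev type in potential theory, Math. Scand. 45 (1979), 77--102.

\bibitem{KS} D.~Kinderlehrer, G.~Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, Part 1, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem{MS} G.~Mancini, K.~Sandeep, Moser--Trudinger inequality on conformal discs, arXiv:0910.0971.

\bibitem{Ma} V.~Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{Mo} J.~Moser, A sharp form of an inequality by N.~Trudinger, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{RT} L.~A. Rubel, R.~M. Timoney, An extremal property of the Bloch space, Proc. Amer. Math. Soc. 75 (1979), 45--49.

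\bibitem{Ti} K.~Tintarev, Is the Trudinger--Moser nonlinearity a true critical nonlinearity?, arXiv:1006.2724.

\bibitem{Tr} N.~S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967), 473--483.

\end{thebibliography}

\end{document}
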